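\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Non-generic numerical semigroups and the Fibonacci inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the number $n(g)$ of numerical semigroups of genus $g$ equals
$C((1+\sqrt5)/2)^g-Dr^g$ up to an exponentially smaller error, where
$r=1.51519\ldots$ is algebraic and $D$ is strictly positive. This proves the
inequality $n(g)\geq n(g-1)+n(g-2)$, conjectured by Bras-Amor\'os, for all but
finitely many $g$.\footnote{Math. class: 20M14, 05A16.}
\end{abstract}

\section{Introduction}

A \emph{numerical semigroup} is a subset $S$ of $\mathbb N=\{0,1,2,\ldots\}$ which
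contains $0$, is closed under addition and misses only finitely many integers,
called its \emph{gaps}. We write $g$ for the number of gaps (the \emph{genus}),
$f$ for the largest gap (the \emph{Frobenius number}) and $m$ for the least
positive element of $S$ (the \emph{multiplicity}).

Let $x_i$ be the number of gaps congruent to $i$ modulo $m$. These numbers, the
Kunz coordinates of $S$, form a composition $g=x_1+\cdots+x_{m-1}$ which
determines $S$. Following Bacher \cite{Bacher} we call it an
\emph{NSG-composition}. Its largest part $\mu=\lceil f/m\rceil$ is its
\emph{maximum}, also known as the depth of $S$.

Let $n(g)$ be the number of numerical semigroups of genus $g$ and let
$\omega=(1+\sqrt5)/2$. Bras-Amor\'os \cite{Bras} conjectured that $n(g)$ grows
like the Fibonacci numbers and that
\begin{align}\label{eqBA}
n(g)&\geq n(g-1)+n(g-2)
\end{align}
for all $g\geq2$. Zhai \cite{Zhai} proved $n(g)\sim C\omega^g$. Bacher
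\cite{Bacher} and Zhu \cite{Zhu} independently gave proofs with an exponentially
small relative error and with the formula
$$C=\frac{5+\sqrt5}{10}\left(1+\tilde C(\omega^{-1})\right),\qquad
\tilde C(q)=\sum_g\tilde c_gq^g,$$
where $\tilde c_g$ counts semigroups of genus $g$ with $f=3m-1$.

The term $C\omega^g$ cancels in (\ref{eqBA}), so this inequality depends on the
next term of the expansion. We determine that term. Let $\rho=0.659982\ldots$ be
the positive root of $1-q^3-2q^4-2q^5-q^6$ and set
$$r=1/\rho=1.51519\ldots,\qquad r_1=r/(1+10^{-7}).$$

\begin{thm}\label{thmmain}
There is a constant $D>0$ such that
$$n(g)=C\omega^g-Dr^g+O(r_1^g).$$
The error is at most $e^{10^{30}}r_1^g$ in absolute value, and $D$ is given by the
convergent series of positive terms (\ref{eqD}).
\end{thm}

\begin{thm}\label{thmfib}
We have $n(g)>n(g-1)+n(g-2)$ for every $g\geq10^{38}$.
\end{thm}

Two families of semigroups contribute to $D$, with opposite signs. The first is
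counted by $\tilde c_g$. The second consists of the non-generic semigroups, those
of maximum at least $4$. We denote their number in genus $g$ by $\hat n(g)$.

\begin{thm}\label{thmparts}
There are constants $A,\hat A>0$ such that
$$\tilde c_g=Ar^g+O(r_1^g),\qquad \hat n(g)=\hat Ar^g+O(r_1^g).$$
We have $D=A/(\rho+\rho^2-1)-\hat A$ and
\begin{align}\label{eqlimit}
1-\rho^2-\rho^3-\rho^4\ \leq\
\lim_{g\to\infty}\frac{n(g)-n(g-1)-n(g-2)}{\tilde c_g}
\ \leq\ 1-\rho^2-\rho^3 .
\end{align}
The two bounds are $0.0872\ldots$ and $0.2769\ldots$.
\end{thm}

\begin{rem}
Theorem \ref{thmfib} does not settle the whole conjecture. We have not optimised
the threshold, but the method cannot be expected to reach the range $g\leq80$ in
which $n(g)$ has been computed (see the introduction of \cite{Liu}).
Inequality (\ref{eqBA}) remains open for the finitely many intermediate genera.
\end{rem}

The strongest earlier estimates are those of Zhu \cite[Theorems 1.5 and 1.6]{Zhu}.
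He placed the growth-rates of $\tilde c_g$ and $\hat n(g)$ between $r$ and
approximately $1.54930$, and he bounded the growth-rate of $|n(g)-C\omega^g|$ by
the latter number. The lower bound $r$ for $\tilde c_g$ is also in
\cite[Section 15]{Bacher}, where it is conjectured to be sharp. Theorem
\ref{thmparts} confirms this. Eliahou and Fromentin \cite{EF} proved the analogue
of (\ref{eqBA}) for semigroups of maximum at most $3$. Liu \cite{Liu} recently gave
a computer-assisted proof of the weaker inequality $n(g+1)\geq n(g)$ for all $g$.
To our knowledge (\ref{eqBA}) itself was known only for finitely many $g$.

We use several ideas from earlier work. Pairing parts around a last maximal part
comes from \cite{Bacher} and \cite{Zhu}. Our patterns are analogues of the types
by which Zhao \cite{Zhao} sorted semigroups with $2m<f<3m$. Where Zhu applies an
inequality for graph homomorphisms to a cluster of equal parts, we apply a
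fingerprint argument, in the manner of Kleitman and Winston \cite{KW}, to the
smallest elements of $S$. The division into one dominant structure, a convergent
sum of local perturbations and a negligible rest follows the proofs of the
Cameron--Erd\H os conjecture by Green \cite{Green} and Sapozhenko \cite{Sap}.
Apart from the classical description of NSG-compositions, we prove everything
that we need.

Section \ref{sectcomp} fixes notation and Section \ref{sectroad} outlines the proof.

Section \ref{sectlong} enumerates the dominant family exactly.

Sections \ref{sectpivot} and \ref{sectmax8} bound the rest.

Section \ref{sectproof} proves the three theorems, and Section \ref{secttypical}
describes typical semigroups with $f\geq3m-1$.

\section{Numerical semigroup-compositions}\label{sectcomp}

For $0<i<m$, the integer $i+jm$ lies in $S$ exactly when $j\geq x_i$. It is
classical (see \cite[Section 2]{Bacher}) that a composition $x_1+\cdots+x_{m-1}$
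with positive parts is an NSG-composition if and only if
\begin{align}\label{eqNSG}
x_{i+j}\leq x_i+x_j\quad(i+j<m),\qquad
x_{i+j-m}\leq x_i+x_j+1\quad(i+j>m),
\end{align}
where $i=j$ is allowed. We identify semigroups with their compositions. If $l$ is
the index of the last maximal part, then $f=(\mu-1)m+l$. Thus $f=3m-1$ means that
the maximum is $3$ and the last part is $3$, while $f>3m$ means $\mu\geq4$.

The \emph{weight at $q$} of a set of compositions is the sum of $q^g$ over its
members. We use the polynomials
$$\alpha=q^2+q^3,\qquad\beta=q+q^2+q^3,\qquad\gamma=q+q^2 .$$
Note that $\alpha=q\gamma$ and $\alpha\beta=q^3+2q^4+2q^5+q^6$. Their values at
$\rho$ are
$$\alpha_0=0.72304\ldots,\qquad\beta_0=1.38303\ldots,\qquad\gamma_0=1.09555\ldots,$$
and they satisfy $\alpha_0\beta_0=1$ and $\rho\beta_0=1/\gamma_0$. We also set
$$\Lambda=3\rho^3+8\rho^4+10\rho^5+6\rho^6=4.128\ldots,\qquad
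\rho_1=1/r_1=\rho(1+10^{-7})<0.66 .$$

Let $N=\sum_gn(g)q^g$ and $\hat N=\sum_g\hat n(g)q^g$. The following identity is
found in both \cite{Bacher} and \cite{Zhu}.

\begin{prop}\label{propfactor}
We have $\displaystyle N=\frac{1+\tilde C}{1-q-q^2}+\hat N$.
\end{prop}

\begin{proof}
For compositions with parts at most $3$, the inequalities (\ref{eqNSG}) only
forbid $x_i=x_j=1$ together with $x_{i+j}=3$. Cutting after the last part $3$
therefore writes an NSG-composition of maximum at most $3$ uniquely as a
concatenation of two pieces. The first is empty or counted by $\tilde C$. The
second is an arbitrary composition with parts in $\{1,2\}$.
\end{proof}

\begin{lem}\label{lemdenominator}
The only zero of $1-\alpha\beta$ in the disc $|q|\leq\rho_1$ is $\rho$, and
$1-\alpha\beta\sim\Lambda(1-q/\rho)$ as $q\to\rho$. On the circle $|q|=\rho_1$ we
have $|1-\alpha\beta|\geq5\cdot10^{-10}$.
\end{lem}

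\begin{proof}
Put $q=\rho z$ and write $\alpha\beta=\sum_{j=3}^6\pi_jz^j$. The $\pi_j$ are
positive with sum $1$, and $\pi_4,\pi_5>1/4$. In particular there is no zero with
$|z|<1$. We have $1-\alpha\beta=(1-z)G(z)$ for
$G=\sum_j\pi_j(1+z+\cdots+z^{j-1})$. Here $G(1)=\Lambda>4$, and $|G'|\leq16$ for
$|z|\leq1+10^{-7}$.

Let $|z|=1$. If $|1-z|\leq1/8$, then $|G(z)|\geq2$. Otherwise we use
$|1-z|\leq|1-z^4|+|1-z^5|$ to get
$$\mathrm{Re}(1-\alpha\beta)=\frac12\sum_j\pi_j|1-z^j|^2\geq\frac{|1-z|^2}{16},$$
whence $|G(z)|\geq1/128$. It follows that $|G|>1/200$ for
$1\leq|z|\leq1+10^{-7}$, which proves the lemma.
\end{proof}

\section{Road map for proving Theorem \ref{thmmain}}\label{sectroad}

Call $S$ \emph{deep} if $f\geq3m-1$. The deep semigroups are those counted by
$\tilde C+\hat N$. Let $S$ be deep and let $a$ be its least element larger than
$m$. We attach three integers to $S$.
\begin{itemize}
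\item The \emph{offset} is $k=f-3m\in\{-1,1,2,3,\ldots\}$.
\item The \emph{width} $w$ is the least integer with $w\geq\max(f-2a,-1)$ and
$w\equiv f\pmod2$.
\item The \emph{start} is $c=(m+k-w)/2$.
\end{itemize}
Thus $f=2(m+c)+w$ and $a\geq m+c$, with $a=m+c$ when $w\geq1$. The $w+1$ integers
$m+c,\ldots,m+c+w$ form a window centred at $f/2$.

We call $S$ \emph{long} if $c\geq|k|+w+2$ and \emph{short} if $c\leq|k|+w+2$. In
the case of equality $S$ is both long and short. Let $W(q)$ be the generating
series of all short deep semigroups.

The parts of a long composition are independent once the window is known. This
gives an exact generating series with denominator $1-\alpha\beta$, whose numerator
counts the semigroups which are both long and short. All convergence questions are
thereby reduced to one estimate.

\begin{prop}\label{propshort}
We have $W(\rho_1)\leq2^{10^{30}}+2$.
\end{prop}

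To prove it we sort semigroups of given multiplicity into subexponentially many
families and bound the weight of each family by a product over pairs of parts. A
family gains weight from an integer $y$ such that both $y$ and $f-y$ occur in some
of its members. It loses weight from an integer which occurs in all its members.
We show that there are essentially at least as many integers of the second kind as
of the first, and that the loss exceeds the gain.

The sign of $D$ is then obtained without computing $A$ or $\hat A$. Both are sums
over the same set of windows, and we compare them term by term.

\section{Long NSG-compositions}\label{sectlong}

A \emph{pattern} is a pair $P=(w,B)$ consisting of an integer $w\geq-1$ and a set
$B\subset\{0,\ldots,w\}$ such that $w\notin B+B$, and such that $0\in B$ if
$w\geq1$. For $w\in\{-1,0\}$ the set $B$ is empty. The pattern of a deep semigroup
is given by its width and by
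$$B=\{j\ \vert\ 0\leq j\leq w,\ m+c+j\in S\}.$$
This is a pattern because $f=2(m+c)+w$ is a gap. For any pattern we set
$$\Sigma=(B+B)\cap\{0,\ldots,w-1\},\qquad
Z_P=q^{|B|}\alpha^{w+1-|B|}(\gamma/\beta)^{|\Sigma|}.$$
We put $\chi(k,P)=1$ if $w-k\in\Sigma$ and $\chi(k,P)=0$ otherwise.

Fix an offset $k$, a pattern $P$ and an integer $c\geq|k|+w+2$. Set $m=2c+w-k$.
Then $c>|k|$, $c>w$ and $m>k$. Set $l=k$ if $k\geq1$ and $l=m-1$ if $k=-1$. Call an
index $i\in\{1,\ldots,m-1\}$ \emph{restricted} if $i\equiv2c+j\pmod m$ for some
$j\in\Sigma$. For $j\in\Sigma$ we have
$$c+w<2c+j<m+k .$$
Hence a restricted index differs from $l$ and satisfies $c+w<i<m$ or $1\leq i<k$.
There are $|\Sigma|-\chi(k,P)$ restricted indices, since $2c+j=m$ happens only for
$j=w-k$.

\begin{prop}\label{proplong}
The deep semigroups with offset $k$, pattern $P$ and start $c$ are exactly the
compositions $x_1+\cdots+x_{m-1}$ satisfying the following conditions.
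\begin{enumerate}
\item[(i)] $x_l=4$ if $k\geq1$, and $x_l=3$ if $k=-1$.
\item[(ii)] For $1\leq i<k$ we have $x_i\in\{2,3,4\}$, and $x_i\neq4$ if $i$ is
restricted.
\item[(iii)] For $\max(k,0)<i<c$ we have $x_i\in\{2,3\}$.
\item[(iv)] For $c\leq i\leq c+w$ we have $x_i=1$ if $i-c\in B$, and
$x_i\in\{2,3\}$ otherwise.
\item[(v)] For $c+w<i<m$ with $i\neq l$ we have $x_i\in\{1,2,3\}$, and $x_i\neq3$
if $i$ is restricted.
\end{enumerate}
Their generating polynomial is
\begin{align}\label{eqlong}
\begin{array}{ll}
q^3Z_P\,(\alpha\beta)^{c-1}&\text{if }k=-1,\\[2pt]
q^4(q\beta)^{k-1}(\beta/\gamma)^{\chi(k,P)}Z_P\,(\alpha\beta)^{c-k-1}\quad
&\text{if }k\geq1.
\end{array}
\end{align}
\end{prop}

\begin{proof}
Consider such a semigroup. The equality $f=3m+k$ with $k<m$ gives (i), the bound
$x_i\leq4$ for $i<k$ and the bound $x_i\leq3$ for $i>k$. The inequality
$a\geq m+c$ gives $x_i\geq2$ for $i<c$, and the definition of $B$ gives (iv). For
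$j\in\Sigma$ the integer $2m+2c+j$ is a sum of two elements of $S$. This gives the
conditions at restricted indices.

Conversely, assume (i)--(v) and suppose that one of the inequalities (\ref{eqNSG})
fails. If $x_{i+j}=4$, then $i,j<k$ and so $x_i+x_j\geq4$. A failure therefore
requires $x_i=x_j=1$ and one of
$$i+j<m,\ x_{i+j}=3\qquad\text{or}\qquad i+j>m,\ x_{i+j-m}=4 .$$
In both cases $i+j\leq m+k=2c+w$. Since $i,j\geq c$, both indices lie in the range
of (iv). Hence $i+j-2c$ belongs to $B+B$ and is at most $w$, so it belongs to
$\Sigma$. The residue of $i+j$ is then restricted, which contradicts (v) in the
first case and (ii) in the second.

The composition thus defines a semigroup, with $f=3m+k=2(m+c)+w$. If $w\geq1$, then
$a=m+c$. If $w\leq0$, then $a>m+c+w$ and $f-2a<0$. In both cases the width is $w$,
so the start is $c$ and the pattern is $P$.

The ranges in (iii) and (v) both contain $c-1-\max(k,0)$ indices. An unrestricted
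index contributes a factor $q\beta$ in (ii), $\alpha$ in (iii) and $\beta$ in (v).
Restricting an index multiplies its factor by $\gamma/\beta$, in (ii) as well as in
(v). Since $\chi(-1,P)=0$, we obtain (\ref{eqlong}).
\end{proof}

Increasing $c$ by $1$ multiplies (\ref{eqlong}) by $\alpha\beta$. Summing over $c$,
$P$ and $k$ gives the following.

\begin{cor}\label{corlong}
We have
$$\tilde C=E+\frac{H}{1-\alpha\beta},\qquad
\hat N=\hat E+\frac{\hat H}{1-\alpha\beta}.$$
Here $E,\hat E$ count the deep semigroups which are not long, and $H,\hat H$ count
those which are both long and short, with $k=-1$ and with $k\geq1$ respectively.
These four series have non-negative coefficients and sum to $W$.
\end{cor}

\section{Pivots and pairs}\label{sectpivot}

Consider a deep semigroup with last maximal part $x_l=\mu$, the \emph{pivot}. The
map $i\mapsto i'$ defined by $i+i'\equiv l\pmod m$ is an involution of
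$\{1,\ldots,m-1\}\setminus\{l\}$ with at most two fixed points. Its orbits of size
two are called \emph{pairs}. There are at least $(m-4)/2$ of them.

The \emph{height} of a pair is $u=\mu$ if $i,i'<l$, and $u=\mu-1$ if $i,i'>l$. We
always have $u\geq3$, because $\mu=3$ forces $l=m-1$. The choice of $l$ and the
inequalities (\ref{eqNSG}) give
\begin{align}\label{eqpair}
x_i\leq u,\qquad x_{i'}\leq u,\qquad x_i+x_{i'}\geq u .
\end{align}
The integers of $[1,f]$ congruent to $i$ are the $i+jm$ with $0\leq j<u$, and
\begin{align}\label{eqreflect}
f-(i+jm)=i'+(u-1-j)m .
\end{align}

\subsection{NSG-compositions with maximum $\geq9$}

The following bound is taken from \cite[Section 5.2]{Zhu}.

\begin{prop}\label{propmax9}
The semigroups of multiplicity $m$ and maximum at least $9$ have weight at most
$4m\cdot0.95^{(m-4)/2}$ at $\rho_1$.
\end{prop}

\begin{proof}
Take $q=0.66>\rho_1$ and fix $l$. The pivot contributes at most $q^9/(1-q)<1$. A
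fixed point contributes at most $q/(1-q)<2$. By (\ref{eqpair}) a pair contributes
at most $\sum_{s\geq8}(s-1)q^s=q^8(7-6q)/(1-q)^2<0.95$.
\end{proof}

\subsection{The weight of a pair}

Set $\theta=5/4$. Let $u\geq3$, and let $I=[\lambda,\tau]$ and
$I'=[\lambda',\tau']$ be non-empty intervals of integers in $[1,u]$ with
$\tau+\tau'\geq u$. Define
$$d=\max(0,u-\lambda-\lambda'),\qquad \kappa=2u-\tau-\tau',\qquad
\phi=\sum_{\substack{y\in I,\ y'\in I'\\ y+y'\geq u}}\rho^{y+y'}.$$
We call $(u,I,I')$ \emph{standard} if $u=3$ and the two intervals are $[2,3]$ and
$[1,3]$, in either order. In that case $d=\kappa=0$ and $\phi=\alpha_0\beta_0=1$.

\begin{lem}\label{lempair}
If $(u,I,I')$ is not standard, then $\phi\leq0.991\,\theta^{2d-\kappa}$.
\end{lem}

\begin{proof}
Put $e=\tau+\tau'-u\geq0$, so that $\kappa=u-e$. For $0\leq s\leq e$, at most
$\min(d+s+1,e-s+1)$ elements of $I\times I'$ have sum $u+s$. Hence
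$\phi\,\theta^{\kappa-2d}\leq(\rho\theta)^u\,\Psi(d,e)$, where
$$\Psi(d,e)=\theta^{-2d-e}\sum_{s=0}^e\min(d+s+1,e-s+1)\rho^s .$$
The following table gives upper bounds for $\Psi(d,e)$. Its last row is obtained
from $\theta^{-4-e}\sum_{s=0}^e(e-s+1)\rho^s$.
$$\begin{array}{l|ccccccc}
&e=0&1&2&3&4&5&6\\
\hline
d=0&1&1.328&1.764&1.782&1.799&1.637&1.489\\
d=1&0.640&1.362&1.539&1.684&1.587&1.487&1.305\\
d\geq2&0.410&0.872&1.247&1.498&1.630&1.666&1.632
\end{array}$$
For $e\geq7$ we have
$$\Psi(d,e)\leq\theta^{-2d-7}\,\frac{1+d(1-\rho)}{(1-\rho)^2}
\leq\frac{\theta^{-7}}{(1-\rho)^2}<2 .$$
Thus $\Psi<2$ in all cases. Since $\rho\theta<1$ and $(\rho\theta)^4<0.464$, the
lemma holds for $u\geq4$.

Let $u=3$. Then $d\leq1$, $e\leq3$ and $(\rho\theta)^3<0.5615$. If
$(d,e)\neq(0,3)$, the table gives the bound $0.5615\cdot1.764<0.991$. If
$(d,e)=(0,3)$, then $\tau=\tau'=3$ and $\kappa=0$. As the triple is not standard,
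we have $\lambda+\lambda'\geq4$, and so
$\phi\leq\max(\alpha_0^2,\rho^3\beta_0)<0.53$.
\end{proof}

\section{NSG-compositions with maximum $\leq8$}\label{sectmax8}

In this section weights are taken at $\rho$ unless stated otherwise.

\begin{prop}\label{propmax8}
For $m\geq10^{30}$, the short deep semigroups of multiplicity $m$ and maximum at
most $8$ have weight at most $\exp(-10^{-6}m)$.
\end{prop}

We fix $m\geq10^{30}$ and consider only deep semigroups of multiplicity $m$ with
$f<8m$. Set
$$M=m^{2/3},\qquad t=\lceil M\rceil,\qquad h=\lfloor m^{1/3}\rfloor .$$
We have $M\leq10^{-10}m$ and $M\log(9m)\leq10^{-8}m$.

\subsection{Fingerprints}

Let $R$ be the set of the $t$ smallest positive elements of $S$, and let
$b=\max R$. We build a set $Q\subset S\cap[1,f]$, starting from $Q=\emptyset$. As
long as some $s\in S\cap[1,f]$ is such that $s+R$ has more than $h$ elements in
$[1,f]\setminus(Q+R)$, we add the least such $s$ to $Q$. Each step covers more than
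$m^{1/3}$ new integers of $[1,f]$, so the process stops with $|Q|\leq8M$.

The triple $(f,R,Q)$ is the \emph{fingerprint} of $S$. A \emph{family} is the set
of all semigroups with a given fingerprint. A fingerprint can be encoded by a list
of $1+t+\lfloor8M\rfloor\leq10M$ integers in $[0,9m)$. The number of non-empty
families is therefore at most
\begin{align}\label{eqfamilies}
(9m)^{10M}\leq\exp(10^{-7}m).
\end{align}
All members of a family have the same $\mu$, $l$, $k$, $a$, $w$ and $c$. In
particular, either all of them are short or none is.

Fix a non-empty family $\mathcal F$. Let $U$ be the set of integers of $[1,f]$
lying in at least one member of $\mathcal F$, and let $K$ be the set of those lying
in all members. Put
$$V=U\cap[1,f-b],\qquad Y=\{y\in U\ \vert\ f-y\in U\}.$$

\begin{lem}\label{lemK}
We have $|V|\leq|K|+8M$ and $|Y|\leq|K|+10M$.
\end{lem}

\begin{proof}
The set $K$ contains $(Q+R)\cap[1,f]$. Let $y\in V$. Then $y+R\subset[1,f]$, and
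the stopping rule, applied to a member containing $y$, shows that at least $t-h$
elements of $y+R$ lie in $K$. An element of $K$ lies in $y+R$ for at most $t$
values of $y$. Hence $|V|(t-h)\leq t|K|$, which gives
$|V|\leq|K|+fh/t\leq|K|+8M$.

If $y\in Y\setminus V$, then $f-y$ is an element of $U$ smaller than $b$, so it
belongs to $R$. Therefore $|Y|\leq|V|+t$.
\end{proof}

\subsection{The weight of a family}

Let $\lambda_i$ and $\tau_i$ be the least and the largest value of $x_i$ on
$\mathcal F$. A pair $\{i,i'\}$ of height $u$ defines a triple
$(u,[\lambda_i,\tau_i],[\lambda_{i'},\tau_{i'}])$, and with it numbers $d$,
$\kappa$ and $\phi$ as in Section \ref{sectpivot}. Let $\nu$ be the number of pairs
whose triple is not standard.

For $0\leq j<u$, the integer $i+jm$ lies in $U$ if and only if $j\geq\lambda_i$. It
lies in $K$ if and only if $j\geq\tau_i$. By (\ref{eqreflect}), the two residue
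classes of a pair thus contain together exactly $\kappa$ elements of $K$ and
exactly $2d$ elements of $Y$. The classes of $0$, of $l$ and of the fixed points
contain at most $32$ integers of $[1,f]$.

\begin{lem}\label{lemfamily}
The weight of $\mathcal F$ is at most $e^{3M}\,0.991^\nu$.
\end{lem}

\begin{proof}
The pivot contributes a factor less than $1$ and each fixed point a factor less
than $2$. By (\ref{eqpair}) and Lemma \ref{lempair}, the weight is at most
$$4\prod_{\text{pairs}}\phi\leq4\cdot0.991^\nu\,\theta^{\sum(2d-\kappa)} .$$
Lemma \ref{lemK} gives $\sum(2d-\kappa)\leq|Y|-|K|+32\leq11M$. Finally,
$4\theta^{11M}\leq e^{3M}$.
\end{proof}

\subsection{Families with many non-standard pairs}

\begin{lem}\label{lemmany}
If $k\geq m/100$ or $f-2b\geq m/100$, then $\nu\geq m/5000$.
\end{lem}

\begin{proof}
Suppose that $k\geq m/100$. If $\mu=4$, then $l=k$ and at least $(k-2)/2$ pairs
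have height $4$. If $\mu\geq5$, all pairs have height at least $4$. Such pairs are
not standard, and the claim follows.

Suppose now that $f-2b\geq m/100$. At most $16\nu+32$ integers of $[1,f]$ lie
outside the classes of standard pairs. They include all elements of $K$, since
$\kappa=0$ for a standard pair. If $y\in[1,f]$ lies in a class of a standard pair,
then (\ref{eqreflect}) shows that exactly one of $y$ and $f-y$ belongs to $U$.
Applying this to the interval $[b,f-b]$ and using Lemma \ref{lemK}, we get
$$\frac{f-2b-16\nu-32}{2}\leq|V|\leq16\nu+32+8M .$$
Hence $\nu\geq m/4800-M\geq m/5000$.
\end{proof}

\subsection{Families with one early part $1$}

\begin{lem}\label{lemfew}
If $k<m/100$ and $f-2b<m/100$, and if the members of $\mathcal F$ are short, then
$\mathcal F$ has weight at most $3\cdot0.8^{m/100}$.
\end{lem}

\begin{proof}
Shortness gives $m=2c+w-k\leq2|k|-k+3w+4\leq k+3w+8$. Thus $w\geq(m-k-8)/3\geq1$.
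It follows that $a=m+c$ with
$$1\leq c\leq(m+2k+4)/3<0.34m+2 ,$$
and so $x_c=1$. All parts are at most $4$, and those of index larger than $k$ are
at most $3$.

Let $p=\lfloor0.495m\rfloor-1$. We have $b>1.495m-1/2>m+p$, so the set $R$
determines which of $x_1,\ldots,x_p$ equal $1$. An index $i\leq p$ therefore
contributes a factor at most $\max(\rho,\alpha_0)=\alpha_0$ if $i>k$. It
contributes at most $\rho\beta_0=\alpha_0\beta_0/\gamma_0$ if $i\leq k$.

The remaining $L=m-1-p$ parts lie in $\{1,2,3\}$, and $0.505m\leq L\leq0.505m+1$.
Since $x_c=1$, the inequalities (\ref{eqNSG}) exclude $(x_i,x_{i+c})=(1,3)$. The
edges $\{i,i+c\}$ form disjoint paths on $\{p+1,\ldots,m-1\}$, with $L-c$ edges in
all. We can thus select at least $(L-c)/2\geq0.08m$ disjoint edges. Each of them
contributes at most $\beta_0^2-\rho^4<0.901\beta_0^2$, and each index outside them
contributes at most $\beta_0$.

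We have $\alpha_0^p\beta_0^L=\beta_0^{L-p}\leq\beta_0^{m/100+3}$, as well as
$\beta_0^3<3$ and $\beta_0^2/\gamma_0<1.75$. The weight of $\mathcal F$ is therefore
at most
$$(\beta_0/\gamma_0)^{m/100}\,\alpha_0^p\beta_0^L\,0.901^{0.08m}
\leq3\,(1.75\cdot0.901^8)^{m/100}\leq3\cdot0.8^{m/100}.\qedhere$$
\end{proof}

\subsection{Proofs of Propositions \ref{propmax8} and \ref{propshort}}

\begin{proof}[Proof of Proposition \ref{propmax8}]
A family covered by Lemma \ref{lemmany} has weight at most
$\exp(3M-0.009m/5000)$, by Lemma \ref{lemfamily}. Every other family of short
semigroups is covered by Lemma \ref{lemfew}. In both cases the weight is at most
$\exp(-1.5\cdot10^{-6}m)$. We conclude by (\ref{eqfamilies}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propshort}]
Since $\rho_1/(1-\rho_1)<2$, all compositions with $m-1$ parts together have weight
at most $2^{m-1}$ at $\rho_1$. Multiplicities $m<10^{30}$ thus contribute at most
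$2^{10^{30}}$ to $W(\rho_1)$.

Let $m\geq10^{30}$. If $\mu\leq8$, then $g<8m$, so passing from $\rho$ to $\rho_1$
multiplies weights by at most $\exp(8\cdot10^{-7}m)$. By Proposition
\ref{propmax8}, these semigroups contribute at most
$\sum_{m\geq10^{30}}\exp(-2\cdot10^{-7}m)<1$. By Proposition \ref{propmax9}, those
with $\mu\geq9$ also contribute less than $1$.
\end{proof}

\section{Proofs of Theorems \ref{thmmain}, \ref{thmfib} and \ref{thmparts}}
\label{sectproof}

By Proposition \ref{propshort}, the four series of Corollary \ref{corlong} converge
absolutely on the disc $|q|\leq\rho_1$. We set
$$A=H(\rho)/\Lambda,\qquad\hat A=\hat H(\rho)/\Lambda,\qquad
D=\frac{A}{\gamma_0-1}-\hat A ,$$
and we write $z_P=Z_P(\rho)>0$.

\begin{prop}\label{propconstants}
We have $A=\frac{\rho^3}{\Lambda}\sum_Pz_P$ and
\begin{align}\label{eqD}
D&=\frac{\rho^3}{\Lambda}\sum_{P=(w,B)}z_P\left(\frac{1-\rho^2-\rho^3}{\gamma_0-1}
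-\rho^4\sum_{j\in\Sigma}\gamma_0^{\,j-w}\right),
\end{align}
where both sums run over all patterns and converge. All terms of (\ref{eqD}) are
positive, and
\begin{align}\label{eqDbounds}
(1-\rho^2-\rho^3-\rho^4)A\leq(\gamma_0-1)D\leq(1-\rho^2-\rho^3)A .
\end{align}
Moreover $A>0.06$ and $\hat A>0$.
\end{prop}

\begin{proof}
We evaluate (\ref{eqlong}) for $c=|k|+w+2$ at $q=\rho$, using $\alpha_0\beta_0=1$
and $\rho\beta_0=1/\gamma_0$. This gives
$$H(\rho)=\rho^3\sum_Pz_P,\qquad
\hat H(\rho)=\rho^3\sum_Pz_P\sum_{k\geq1}\rho\,\gamma_0^{1-k}
(\beta_0/\gamma_0)^{\chi(k,P)} .$$
Both are finite and positive. We have $\beta_0/\gamma_0=1+\rho^3/\gamma_0$, and
$\chi(k,P)=1$ exactly for $k=w-j$ with $j\in\Sigma$. The inner sum is therefore
$$\frac{\rho^2+\rho^3}{\gamma_0-1}+\rho^4\sum_{j\in\Sigma}\gamma_0^{\,j-w},$$
which proves (\ref{eqD}). Since $\Sigma\subset\{0,\ldots,w-1\}$, we have
$$0\leq\sum_{j\in\Sigma}\gamma_0^{\,j-w}\leq\frac1{\gamma_0-1}.$$
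Together with $1-\rho^2-\rho^3-\rho^4=0.0872\ldots>0$, this proves
(\ref{eqDbounds}) and the positivity of all terms. The pattern $(-1,\emptyset)$ has
$z_P=1$, so $A\geq\rho^3/\Lambda>0.06$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmmain} and \ref{thmparts}]
By Corollary \ref{corlong} and Lemma \ref{lemdenominator}, the functions $\tilde C$
and $\hat N$ are meromorphic for $|q|<\rho_1$ and extend continuously to the
boundary. Their only pole is $\rho$, with principal parts $A/(1-q/\rho)$ and
$\hat A/(1-q/\rho)$. By Proposition \ref{propfactor}, the only poles of $N$ in this
disc are $\omega^{-1}$ and $\rho$, with principal parts
$$\frac{C}{1-\omega q}\qquad\text{and}\qquad
\left(\frac{A}{1-\gamma_0}+\hat A\right)\frac1{1-q/\rho}=\frac{-D}{1-q/\rho}.$$

On the circle $|q|=\rho_1$ we have $|\tilde C|+|\hat N|\leq2\cdot10^9\,W(\rho_1)$ and
$|1-q-q^2|=|q-\omega^{-1}|\,|q+\omega|>1/30$. By Proposition \ref{propshort}, all
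three functions are thus bounded there by $e^{10^{30}}$. The residue theorem now
shows that each of
$$\tilde c_g-Ar^g,\qquad\hat n(g)-\hat Ar^g,\qquad n(g)-C\omega^g+Dr^g$$
has absolute value at most $e^{10^{30}}r_1^g$. Proposition \ref{propconstants}
gives $D>0$.

Since $r^g-r^{g-1}-r^{g-2}=(1-\gamma_0)r^g$, we obtain
\begin{align}\label{eqdifference}
\left|n(g)-n(g-1)-n(g-2)-(\gamma_0-1)Dr^g\right|\leq3e^{10^{30}}r_1^g
\end{align}
for $g\geq2$. The limit in (\ref{eqlimit}) therefore equals $(\gamma_0-1)D/A$, and
(\ref{eqDbounds}) bounds it as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfib}]
Proposition \ref{propconstants} gives $(\gamma_0-1)D>0.087\cdot0.06>0.005$. For
$g\geq10^{38}$ we have
$$(r/r_1)^g=(1+10^{-7})^g>e^{9\cdot10^{30}}>600\,e^{10^{30}} .$$
The main term in (\ref{eqdifference}) then exceeds the error.
\end{proof}

\begin{rem}
Theorem \ref{thmmain} also gives
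$$n(g)^2-n(g-1)n(g+1)\sim CD\left(\frac\omega r+\frac r\omega-2\right)(\omega r)^g .$$
The quotients $n(g+1)/n(g)$ are therefore eventually strictly decreasing towards
$\omega$.
\end{rem}

\section{Typical deep NSG-compositions}\label{secttypical}

Bacher \cite[Section 15.4]{Bacher} proposed a picture of a typical contribution to
$\tilde C$. It has parts in $\{2,3\}$ on its first half and parts in $\{1,2,3\}$ on
its second half, with transitional regions of undetermined size at the centre and
at the end. These regions are the window and the restricted indices of Proposition
\ref{proplong}. The next result shows that their size is bounded in probability.

\begin{prop}
Choose a deep semigroup of genus $g$ uniformly at random. It is long, and hence of
maximum $3$ or $4$, with probability $1-O((r_1/r)^g)$. As $g\to\infty$, the
probability that it has offset $k$ and pattern $P$ tends to
$A_{k,P}/(A+\hat A)$, where
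$$A_{-1,P}=\frac{\rho^3z_P}{\Lambda},\qquad
A_{k,P}=\frac{\rho^4z_P}{\Lambda}\,\gamma_0^{1-k}(\beta_0/\gamma_0)^{\chi(k,P)}
\quad(k\geq1).$$
These limits sum to $1$.
\end{prop}

\begin{proof}
There are $(A+\hat A+o(1))r^g$ deep semigroups of genus $g$, and by Proposition
\ref{propshort} only $O(r_1^g)$ of them are short. By (\ref{eqlong}), the long ones
with given $k$ and $P$ are counted by a polynomial divided by $1-\alpha\beta$. By
Lemma \ref{lemdenominator}, the coefficients of this fraction are asymptotic to
$A_{k,P}\,r^g$. The proof of Proposition \ref{propconstants} shows that the numbers
$A_{k,P}$ sum to $A+\hat A$.
\end{proof}

\end{document}
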